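# Strictly 1-affine complete finite Mal'cev algebras: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finite algebras with a Mal'cev polynomial in which every unary partial congruence-preserving function extends to a polynomial. This solves a problem of Rossi, who settled the congruence regular case. The characterization can be tested in polynomial time. For distributive congruence lattices it reduces to a condition on higher commutators. In general, we show that the property is not determined by the higher commutators together with the invariant relations of any fixed arity.

## 1. Introduction

Throughout, $\mathbf A$ is a finite *Mal'cev algebra*: it has a polynomial $d$ with $d(x,y,y)=d(y,y,x)=x$. Write $\theta(a,b)$ for the congruence generated by $(a,b)$. A map $f:T\to A$ with $T\subseteq A$ is *compatible* if $(f(s),f(t))\in\theta(s,t)$ for all $s,t\in T$. The algebra is *strictly 1-affine complete* if every compatible map is the restriction of a unary polynomial. We shorten this to **complete**.

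A meet irreducible congruence $\mu$ has a unique upper cover $\mu^+$. Its *centralizer* $\gamma_\mu=(\mu:\mu^+)$ is the largest congruence $\gamma$ with $[\gamma,\mu^+]\le\mu$. Earlier work uses two conditions.

- **(SC1)** $\gamma_\mu\le\mu^+$ for every meet irreducible $\mu$. This condition is due to Idziak and Słomczyńska [IS].
- **(AB2)** If $\alpha\prec\beta$ and $[\beta,\beta]\le\alpha$, then each $\beta$-class contains at most two $\alpha$-classes.

### Known results

For functions of two or more variables, the corresponding problem is solved by Hagemann and Herrmann [HH] and Aichinger [A]. For unary functions, Aichinger and Idziak [AI] proved that a finite expanded group is complete if and only if it satisfies (SC1) and (AB2).

Rossi [R, Theorems 1.3 and 1.4] proved that (SC1) and (AB2) imply completeness for every finite Mal'cev algebra, and that the converse holds for congruence regular algebras. He posed the characterization of all complete finite algebras in congruence permutable varieties as an open problem [R, Problem 1].

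Aichinger, Kapl and Rossi [AKR] have since studied the related notion of strict polynomial richness. Their general theorems for unary functions again assume (SC1) or congruence regularity.

### New results

We solve Rossi's problem. The answer consists of two conditions.

Let $\mathcal M$ be the set of meet irreducible congruences $\mu$ with $[\mu^+,\mu^+]\le\mu$. An element $a$ is *active* for $\mu$ if $a/\mu\ne a/\mu^+$, and *silent* otherwise. The first condition is a pointwise form of (SC1) and (AB2):

> **(L)** If $a$ is active for $\mu\in\mathcal M$, then $a/\gamma_\mu$ consists of exactly two $\mu$-classes.

The second condition concerns the silent elements. Let $C$ be a finite set and $U$ a finite $\mathbb F_2$-space. A *code* is a subspace $V\le U^C$ containing the constant maps, and its members are *words*. Put
$$V(s,t)=\{v(s)+v(t):v\in V\}.$$
Call $V$ **Helly** if for all $a\in C$ and $w\in U$ there is a single word $v$ such that
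$$v(a)+v(t)=w\quad\text{for every }t\in C\text{ with }w\in V(a,t).$$

Assume (L). Partition $\mathcal M$ into *families* according to projectivity of the quotients $\mu^+/\mu$ in $\operatorname{Con}\mathbf A$. The members of a family $\Sigma$ have the same centralizer $\gamma$ and the same active elements (Section 2). By (L), each $\gamma$-class is entirely active or entirely silent.

Choose any base point in each active class. Let $r:A\to A$ send active elements to their base points and fix silent elements. Define $\chi=(\chi_\mu)_{\mu\in\Sigma}:A\to\mathbb F_2^\Sigma$ by
$$\chi_\mu(x)=0\iff x\mathrel\mu r(x).$$
We will see that $U=\chi(A)$ is a subspace. For a silent $\gamma$-class $C$, let $V_{\Sigma,C}\le U^C$ be spanned by the constants and the words
$$t\longmapsto\chi\bigl(F(rq_1(t),\dots,rq_k(t))\bigr),\tag{1}$$
where $F$ is a basic operation and $q_1,\dots,q_k:C\to A$ are compatible. This definition uses only the congruences and the basic operations.

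**Theorem A.** *A finite Mal'cev algebra is complete if and only if it satisfies (L) and every code $V_{\Sigma,C}$ is Helly.*

A congruence regular algebra has no silent elements, and for it (L) amounts to (SC1) and (AB2). So Theorem A contains Rossi's characterization. It also weakens the hypothesis of his sufficiency theorem.

**Corollary B.** *If, for every $\mu\in\mathcal M$, each $\gamma_\mu$-class contains at most two $\mu$-classes, then $\mathbf A$ is complete.*

**Theorem C.** *Suppose $\operatorname{Con}\mathbf A$ is distributive. Then $\mathbf A$ is complete if and only if it satisfies (L) and the following condition on higher commutators.*

> **(H)** *If $a,t_1,\dots,t_n\in A$ and the congruences $\beta_i=\theta(a,t_i)$ are join irreducible and pairwise incomparable, then $[\beta_1,\dots,\beta_n]=\beta_1\wedge\dots\wedge\beta_n$.*

**Theorem D.** *Given the operation tables of a finite algebra of finite signature and the table of a Mal'cev polynomial, completeness is decidable in polynomial time.*

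**Theorem E.**

1. *There is a four-element Mal'cev algebra that satisfies the hypothesis of Corollary B and fails (SC1).*
2. *There is a complete Mal'cev algebra with a quotient that is not complete.*
3. *For each $n\ge2$ there are two Mal'cev algebras on one set $A$ of size $2^n+4$, exactly one of them complete, that have the same subuniverses of $A^k$ for all $k<2^n$ and the same higher commutators of all arities.*

By part 1, (SC1) is not necessary for completeness, and Corollary B is strictly stronger than [R, Theorem 1.3]. By part 3, the Helly condition cannot be replaced by any condition on congruences, higher commutators and invariant relations of bounded arity.

## 2. Preliminaries

Adding all constants to the signature changes none of the notions in Theorem A and makes $d$ a term. We may therefore use the following standard facts. See [FM] for commutator theory.

**(P1)** Every reflexive subuniverse of $\mathbf A^2$ is a congruence. Congruences permute, $\operatorname{Con}\mathbf A$ is modular, and
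$$\theta(a,b)=\{(p(a),p(b)):p\in\operatorname{Pol}_1\mathbf A\}.$$
In particular, a compatible map can be interpolated at any two points.

**(P2)** The commutator is symmetric, distributes over joins and lies below the meet. Centralizers $(\alpha:\beta)$ can be computed modulo any congruence below $\alpha\wedge\beta$. If $[\alpha,\beta]\le\mu$, $\bar u\mathrel\alpha\bar v$ and $x\mathrel\beta y$, then every polynomial $F$ satisfies the term condition
$$F(\bar u,x)\mathrel\mu F(\bar u,y)\iff F(\bar v,x)\mathrel\mu F(\bar v,y).$$

**(P3)** Projective quotients have the same centralizer, and if one is abelian then so is the other [R, Lemma 3.1].

**(P4)** Let $\Delta(\beta_1,\dots,\beta_n)\le\mathbf A^{\{0,1\}^n}$ be generated by the maps $\varepsilon\mapsto x_{\varepsilon_i}$, where $i\le n$ and $(x_0,x_1)\in\beta_i$. Then $(x,y)\in[\beta_1,\dots,\beta_n]$ if and only if $\Delta$ contains the map with value $y$ at $(1,\dots,1)$ and $x$ elsewhere [O, Proposition 3.6]. Here $[\beta_1]=\beta_1$.

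When $\beta_i=\theta(a,t_i)$ with $t_i\ne a$, this says that some polynomial takes the value $y$ at $(a,\dots,a)$ and $x$ on the rest of $\prod_i\{a,t_i\}$. This form follows from (P1); see also [AM, Lemma 6.13].

We often use the following consequence of permutability. If $\mu$ is meet irreducible, then
$$\psi\not\le\mu\ \Longrightarrow\ \mu^+\subseteq\psi\vee\mu=\psi\circ\mu.\tag{2}$$

A unary polynomial $g$ *collapses $\beta/\alpha$ at $a$* if $g(a/\beta)\subseteq g(a)/\alpha$.

**Lemma 1.** *Whether $g$ collapses a quotient at $a$ depends only on the projectivity class of the quotient.*

*Proof.* Let $\alpha=\beta\wedge\alpha'$ and $\beta'=\beta\vee\alpha'$. Suppose $g$ collapses $\beta/\alpha$ at $a$, and let $a\mathrel{\beta'}x$. Choose $y$ with $a\mathrel\beta y\mathrel{\alpha'}x$. Then $g(a)\mathrel\alpha g(y)\mathrel{\alpha'}g(x)$. Conversely, if $g$ collapses $\beta'/\alpha'$ at $a$ and $a\mathrel\beta x$, then $(g(a),g(x))\in\beta\wedge\alpha'=\alpha$. ∎

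Call $\mu,\nu\in\mathcal M$ *alike* if $\gamma_\mu=\gamma_\nu$ and the quotients $\mu^+/\mu$ and $\nu^+/\nu$ are collapsed by the same unary polynomials at the same points. Taking $g=\mathrm{id}$ shows that alike congruences have the same active elements. By (P3) and Lemma 1, members of a family are alike. Lemma 7 gives the converse under (L).

**Lemma 2.** *A code $V\le U^C$ is Helly if and only if every partial map $h:T\to U$, $T\subseteq C$, that agrees with a word at any two points extends to a word.*

*Proof.* Since $V$ contains the constants, the assumption on $h$ means that $h(s)+h(t)\in V(s,t)$ for all $s,t\in T$.

Suppose $V$ is Helly, and induct on $|T|$. Let $a\in T$, and let $v\in V$ agree with $h$ on $T\setminus\{a\}$. Then $w=h(a)+v(a)$ lies in $V(a,t)$ for all $t\in T\setminus\{a\}$. After adding a constant, the Helly property gives a word $v'$ with $v'(a)=w$ that vanishes on $T\setminus\{a\}$. The word $v+v'$ extends $h$.

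Conversely, given $a$ and $w\ne0$, extend the partial map that sends $a$ to $w$ and every $t$ with $w\in V(a,t)$ to $0$. For $w=0$, use the zero word. ∎

Directly from the definition, the following codes are Helly:

- the full code $U^C$;
- the code $\{\lambda g+u:\lambda\in\mathbb F_2,\ u\in U\}$, for any fixed $g:C\to U$;
- a product $V_1\times V_2\le(U_1\times U_2)^C$ of Helly codes.

## 3. Obstructions to interpolation

The next lemma is a pointwise version of the necessity arguments in [AI] and [R, Section 9].

**Lemma 3.** *If every compatible map on at most four points can be interpolated, then (L) holds.*

*Proof.* Let $a$ be active for $\mu\in\mathcal M$, and put $\gamma=\gamma_\mu$. For $y\mathrel\gamma z$, the map $x\mapsto d(x,y,z)$ sends $y/\mu^+$ into $z/\mu^+$. It is injective modulo $\mu$ there, by the term condition and $d(x,y,y)=x$. So all $\mu^+$-classes in $a/\gamma$ contain the same number of $\mu$-classes, and this number is at least two.

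Suppose $a/\gamma$ contains more than two $\mu$-classes. Then there are $b,c\in(a/\gamma)\setminus(a/\mu)$ with $(b,c)\in\mu^+\setminus\mu$. By (2), $(a,c)\in\theta(a,b)\circ\mu$. Changing $c$ within its $\mu$-class, we may assume $\theta(a,c)\le\theta(a,b)$.

By the first paragraph, $d(b,c,a)\in(a/\mu^+)\setminus(a/\mu)$. By (2), there is $u\mathrel\mu d(b,c,a)$ with $\theta(a,u)\le\theta(a,c)$. The map
$$a\mapsto u,\qquad b,c,u\mapsto a$$
is therefore well defined and compatible. Let the polynomial $p$ interpolate it.

We have $p(d(b,c,c))=p(d(c,c,c))$, so the term condition gives $p(d(b,c,a))\mathrel\mu p(d(c,c,a))$. Hence $a=p(u)\mathrel\mu p(a)=u$, a contradiction. ∎

The next lemma adapts the analysis of critical relations by Kearnes and Szendrei [KS].

**Lemma 4.** *Suppose a compatible map $f:T\to A$ cannot be interpolated modulo a congruence $\alpha$. Then there are a nonempty set $S\subseteq T$ and pairwise alike congruences $\mu_t\in\mathcal M$, for $t\in S$, such that:*

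- *$\mu_t\ge\alpha$ and $f(t)$ is active for $\mu_t$, for all $t\in S$;*
- *$S$ lies in one class of the common centralizer;*
- *no polynomial $p$ satisfies $p(t)\mathrel{\mu_t}f(t)$ for all $t\in S$.*

*Proof.* Let $\mathbf P\le\mathbf A^A$ be the algebra of unary polynomials. Choose a maximal tuple $(\mu_t)_{t\in T}$ of congruences above $\alpha$ for which the system
$$p(t)\mathrel{\mu_t}f(t)\qquad(t\in T)$$
has no solution in $P$. Put $S=\{t:\mu_t\ne1\}$. By (P1), $|S|\ge3$.

Fix $t\in S$. By maximality, some $p_t\in P$ satisfies all conditions except the one at $t$. By (P1), the relation
$$\phi_t=\{(q(t),q'(t)):q,q'\in P,\ q(s)\mathrel{\mu_s}q'(s)\text{ for all }s\in S\setminus\{t\}\}$$
is a congruence.

We claim that $\phi_t\le\mu_t$. Otherwise maximality gives $p\in P$ that satisfies the conditions away from $t$ and has $p(t)\mathrel{\phi_t}z\mathrel{\mu_t}f(t)$ for some $z$. If $q,q'$ witness $(p(t),z)\in\phi_t$, then $d(p,q,q')$ solves the whole system, which is impossible.

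For any $\psi>\mu_t$, the system with $\psi$ in place of $\mu_t$ has a solution $p$. By the claim, $p(t)\mathrel{\mu_t}p_t(t)$. So $(p_t(t),f(t))$ belongs to every $\psi>\mu_t$. Hence $\mu_t$ is meet irreducible, and
$$(p_t(t),f(t))\in\mu_t^+\setminus\mu_t.\tag{3}$$

Let $\eta_t$ be the kernel of the surjective homomorphism $\mathbf P\to\mathbf A/\mu_t$, $p\mapsto p(t)/\mu_t$. Put $\eta=\bigwedge_{t\in S}\eta_t$. The claim says that any one term can be omitted from this meet.

For distinct $s,t\in S$, let $\zeta_{st}=\eta\vee\theta^{\mathbf P}(p_s,p_t)$. Then $\zeta_{st}\le\eta_u$ for $u\in S\setminus\{s,t\}$. Together with (3), this gives
$$\zeta_{st}\wedge\eta_s=\eta=\zeta_{st}\wedge\eta_t,\qquad \zeta_{st}\vee\eta_s=\eta_s^+,\qquad \zeta_{st}\vee\eta_t=\eta_t^+.$$
Thus $\eta_s^+/\eta_s$ and $\eta_t^+/\eta_t$ are projective in $\operatorname{Con}\mathbf P$.

For a third point $u\in S$ we have $\zeta_{st}\wedge\zeta_{su}\le\zeta_{st}\wedge\eta_t=\eta$. Therefore
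$$[\eta_s^+,\eta_s^+]=[\eta_s\vee\zeta_{st},\,\eta_s\vee\zeta_{su}]\le\eta_s.$$
So $\mu_s\in\mathcal M$, and $f(s)$ is active by (3).

By (P3) in $\mathbf P$, all $p,q\in P$ satisfy
$$p(s)\mathrel{\gamma_{\mu_s}}q(s)\iff p(t)\mathrel{\gamma_{\mu_t}}q(t).$$
Taking $p,q$ constant gives $\gamma_{\mu_s}=\gamma_{\mu_t}$. Taking $p=\mathrm{id}$ and $q$ the constant $s$ shows that $s$ and $t$ lie in one class of this congruence.

Finally, for $g\in P$, the map $p\mapsto g\circ p$ is a polynomial of $\mathbf P$. It collapses $\eta_t^+/\eta_t$ at the constant map $a$ exactly when $g$ collapses $\mu_t^+/\mu_t$ at $a$. By Lemma 1 in $\mathbf P$, the $\mu_t$ are pairwise alike. ∎

## 4. Linearization

In this section we assume (L). Fix an equivalence class $\Sigma\subseteq\mathcal M$ of alike congruences, with centralizer $\gamma$. Define $r$, $\chi$ and $U$ as in the introduction. Fix an active $\gamma$-class $D$ with base point $o$.

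For every $\mu\in\Sigma$, each active $\gamma$-class is a single $\mu^+$-class. Moreover,
$$\text{if }x\mathrel{\mu^+}y,\text{ then}\quad x\mathrel\mu y\iff\chi_\mu(x)=\chi_\mu(y).\tag{4}$$

**Lemma 5.** *Let $F$ be a $k$-ary polynomial and $B=B_1\times\dots\times B_k$ a product of $\gamma$-classes. There are $\lambda_1,\dots,\lambda_k\in\mathbb F_2$ such that*
$$\chi F(\bar x)=\sum_i\lambda_i\chi(x_i)+\chi F(rx_1,\dots,rx_k)\qquad(\bar x\in B).$$

*Proof.* Fix $\bar b\in B$ and $\mu\in\Sigma$. Put $\lambda_i=0$ if $z\mapsto F(b_1,\dots,b_{i-1},z,b_{i+1},\dots,b_k)$ collapses $\mu^+/\mu$ at $b_i$, and $\lambda_i=1$ otherwise. This does not depend on $\mu$.

Replace the arguments $x_i$ by $rx_i$, one at a time. If $\chi_\mu(x_i)=0$, the value of $F$ stays in its $\mu$-class. If $\chi_\mu(x_i)=1$, then $x_i$ and $rx_i$ represent the two $\mu$-classes in $B_i=b_i/\mu^+$. The value of $F$ then stays in its $\mu^+$-class, and by the term condition it leaves its $\mu$-class exactly when $\lambda_i=1$. In both cases (4) shows that $\chi_\mu F$ changes by $\lambda_i\chi_\mu(x_i)$. ∎

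For any $\gamma$-class $C$, put $P_C=\{\chi\circ p|_C:p\in\operatorname{Pol}_1\mathbf A\}$.

**Lemma 6.**

(a) *For $x,y,z\in D$ we have $\chi d(x,y,z)=\chi x+\chi y+\chi z$. Also $U=\chi(D)$, and this is a subspace.*

(b) *$P_C$ is a code, and each of its words comes from a polynomial $p$ with $p(C)\subseteq D$.*

(c) *If $C$ is active, then $P_C=\{\lambda\chi|_C+u:\lambda\in\mathbb F_2,\ u\in U\}$. In particular, $P_C$ is Helly.*

*Proof.* By Lemma 5, $\chi d(x,y,z)=\lambda_1\chi x+\lambda_2\chi y+\lambda_3\chi z$ on $D^3$. The Mal'cev identities force all $\lambda_i=1$. Hence $\chi(D)$ is a subspace.

Let $D'$ be an active class with base point $o'$. Choose $\mu\in\Sigma$ and $x'\in D'$ with $\chi_\mu(x')=1$. By (2), there is $x\in D$ with $\chi_\mu(x)=1$ and $(o,x)\in\theta(o',x')$. Take a polynomial $g$ with $g(o')=o$ and $g(x')=x$. Then $g(D')\subseteq D$, and Lemma 5 gives $\chi g=\chi$ on $D'$. Thus $\chi(D')\subseteq\chi(D)$, which proves (a).

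A polynomial $p$ maps $C$ into one $\gamma$-class. If that class is active, replace $p$ by $g\circ p$, with $g$ as above. If it is silent, replace $p$ by the constant $o$. Neither replacement changes $\chi p|_C$. For polynomials $p,q$ mapping $C$ into $D$, the polynomial $d(p,o,q)$ gives the sum of their words. This proves (b).

In (c), Lemma 5 gives one inclusion. The polynomial $g$ for $D'=C$, together with (b), gives the other. ∎

For a congruence $\psi\le\gamma$, put $W(\psi)=\chi(o/\psi)$. By Lemma 6(a), this is a subspace of $U$.

**Lemma 7.**

(a) *If $s,t$ lie in a $\gamma$-class $C$, then $W(\theta(s,t))=P_C(s,t)$. In particular, $W(\theta(o,x))=\{0,\chi x\}$ for $x\in D$.*

(b) *For $\psi\le\gamma$ and $\mu\in\Sigma$, we have $\psi\le\mu$ if and only if $w_\mu=0$ for all $w\in W(\psi)$.*

(c) *For $\mu,\nu\in\Sigma$ there is a principal congruence $\beta$ with $\beta\wedge\mu=\beta\wedge\nu$, $\beta\vee\mu=\mu^+$ and $\beta\vee\nu=\nu^+$. Hence $\Sigma$ is a family.*

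(d) *$W$ is a lattice homomorphism from $\{\psi:\psi\le\gamma\}$ onto the subspace lattice of $U$.*

(e) *Every nonzero linear functional on $U$ has the form $w\mapsto w_\nu$ for exactly one $\nu\in\Sigma$.*

*Proof.* (a) The inclusion $\subseteq$ follows from (P1). Conversely, if $p(C)\subseteq D$, then $d(o,p(s),p(t))$ lies in $o/\theta(s,t)$ and has image $\chi p(s)+\chi p(t)$. The last assertion follows from Lemma 6(c).

(b) One direction is immediate, and the other follows from (2).

(c) A vector space is not a union of two proper subspaces, so some $x\in D$ has $\chi_\mu(x)=\chi_\nu(x)=1$. Put $\beta=\theta(o,x)$. The two joins are as stated. By (a) and (b), $W(\beta\wedge\mu)=0$, so $\beta\wedge\mu\le\nu$. By symmetry, the two meets are equal.

(d) If $o\mathrel\psi y\mathrel{\psi'}x$, then $z=d(o,y,x)$ lies in $o/\psi'$, and $\chi x=\chi y+\chi z$. So $W$ preserves joins. It is then surjective by (a). For meets we use the following claim.

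*Claim. Let $x\in D$, $\beta=\theta(o,x)$ and $\psi\le\gamma$. If $\chi x\notin W(\beta\wedge\psi)$, then some $\nu\in\Sigma$ satisfies $\psi\le\nu$ and $\chi_\nu(x)=1$.*

Choose $\mu\in\Sigma$ with $\chi_\mu(x)=1$, and put $\alpha=\beta\wedge\mu$. Then $\beta/\alpha$ transposes up to $\mu^+/\mu$, so $\alpha\prec\beta$. By (a), $W(\beta\wedge\psi)=0$, and so $\beta\wedge\psi\le\alpha$ by (b). Modularity gives $\beta\wedge(\alpha\vee\psi)=\alpha$.

Choose $\nu\ge\alpha\vee\psi$ maximal with $\beta\not\le\nu$. Then $\nu$ is meet irreducible, $\nu^+=\nu\vee\beta$ and $\nu\wedge\beta=\alpha$. So $\nu^+/\nu$ is projective to $\mu^+/\mu$, and $\nu\in\Sigma$. Since $(o,x)\notin\nu$, the claim follows.

Now let $w\in W(\psi)\cap W(\psi')$, and choose $x\in o/\psi'$ with $\chi x=w$. By (b), no $\nu\in\Sigma$ has both $\psi\le\nu$ and $w_\nu=1$. The claim gives $w\in W(\theta(o,x)\wedge\psi)\subseteq W(\psi'\wedge\psi)$.

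(e) Let $K$ be the kernel of the functional. Write $K=W(\psi)$, and choose $x\in D$ with $\chi x\notin K$. The claim gives $\nu\in\Sigma$ with $\nu\ge\psi$. The nonzero functional $w\mapsto w_\nu$ vanishes on $K$, so it is the given one. Uniqueness follows from (b). ∎

**Lemma 8.** *Let $C$ be a silent class and $V=V_{\Sigma,C}$.*

(a) *$V$ contains $\chi\circ G(q_1,\dots,q_n)$ whenever $G$ is a polynomial and the $q_i:C\to A$ are compatible maps with silent values. In particular, $P_C\subseteq V$.*

(b) *Let $S\subseteq C$, and suppose every compatible map $S\to A$ can be interpolated modulo a congruence $\beta$. Then for each $v\in V$ there is $v'\in P_C$ such that $v(t)_\mu=v'(t)_\mu$ for all $t\in S$ and all $\mu\in\Sigma$ with $\mu^+\ge\beta$.*

(c) *$V(s,t)=W(\theta(s,t))$ for all $s,t\in C$.*

*Proof.* (a) Consider the compatible maps $q:C\to A$ with $\chi q\in V$. They include the constants and all compatible maps with silent values. By Lemma 5 and (1), they are closed under the basic operations. This proves the first assertion. For the second, take $n=1$ and $q_1=\mathrm{id}_C$.

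(b) Since $P_C$ is a code, it suffices to treat a word (1). Each $q_i$ maps $C$ into one $\gamma$-class. If that class is active, let $p_i$ be the constant $rq_i$. If it is silent, let $p_i$ be a polynomial interpolating $q_i=rq_i$ on $S$ modulo $\beta$.

At a silent element, the classes of $\mu$ and $\mu^+$ coincide. So in both cases $p_i(t)\mathrel\mu rq_i(t)$ whenever $t\in S$ and $\mu^+\ge\beta$. Take $v'=\chi F(p_1,\dots,p_k)|_C$.

(c) By (P1), part (b) applies with $S=\{s,t\}$ and $\beta=0$. Together with (a), it gives $V(s,t)=P_C(s,t)$. Now use Lemma 7(a). ∎

## 5. The characterization

### Proof of Theorem A

*Necessity.* Let $\mathbf A$ be complete. Lemma 3 gives (L). Consider $V=V_{\Sigma,C}$, a point $a\in C$ and a vector $w\ne0$ in $U$. Put $T=\{t\in C:w\in V(a,t)\}$. Then $a\notin T$, and we may assume $T\neq\emptyset$. By Lemmas 8(c) and 7(d),
$$w\in\bigcap_{t\in T}W(\theta(a,t))=W\Bigl(\bigwedge_{t\in T}\theta(a,t)\Bigr).$$
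So some $x\in D$ satisfies $\chi x=w$ and $(o,x)\in\theta(a,t)$ for all $t\in T$. The map sending $a$ to $x$ and $T$ to $o$ is compatible. If $p$ interpolates it, then $\chi p|_C\in P_C\subseteq V$ is the required word.

*Sufficiency.* Assume both conditions, and suppose $\mathbf A$ is not complete. Choose a maximal congruence $\alpha$ modulo which some compatible map $f$ cannot be interpolated. Then $\alpha\ne1$. Choose a cover $\beta$ of $\alpha$. Every compatible map can be interpolated modulo $\beta$.

Take $S$ and $(\mu_t)_{t\in S}$ from Lemma 4. By Lemma 7(c), the $\mu_t$ belong to one family $\Sigma$. The set $S$ lies in a class $C$ of its centralizer, and $f(S)$ lies in an active class $D$.

We have $\beta\le\mu_t^+$ for every $t\in S$. Indeed, either $\beta\le\mu_t$, or $\beta\wedge\mu_t=\alpha$ and then $\beta\vee\mu_t$ covers $\mu_t$.

Put $V=P_C$ if $C$ is active, and $V=V_{\Sigma,C}$ if $C$ is silent. In both cases $V$ is Helly and contains $P_C$. By (P1), $\chi f$ agrees with a word of $V$ at any two points of $S$. By Lemma 2, it agrees with a word of $V$ on all of $S$.

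Now Lemma 6(b), preceded by Lemma 8(b) if $C$ is silent, gives a polynomial $p$ with $p(C)\subseteq D$ and
$$\chi_{\mu_t}(p(t))=\chi_{\mu_t}(f(t))\qquad(t\in S).$$
By (4), $p(t)\mathrel{\mu_t}f(t)$ for all $t\in S$. This contradicts Lemma 4. ∎

### Proof of Corollary B

Condition (L) is immediate. Let $V=V_{\Sigma,C}$. By Lemmas 7(b) and 8(c), two points $s,t\in C$ are congruent modulo $\mu\in\Sigma$ exactly when the $\mu$-coordinate vanishes on $V(s,t)$.

Fix $a\in C$ and $w\ne0$ such that $T=\{t:w\in V(a,t)\}$ is nonempty. Choose $t_0\in T$ and a word $v$ with $v(a)+v(t_0)=w$. Let $t\in T$.

If $w_\mu=1$, then neither $t$ nor $t_0$ lies in $a/\mu$. By hypothesis $t\mathrel\mu t_0$, and so $v(t)_\mu=v(t_0)_\mu$. By Lemma 7(e), every functional with value $1$ at $w$ therefore vanishes on $v(t)+v(t_0)$. These functionals span the dual of $U$, so $v(t)=v(t_0)$. Hence $V$ is Helly, and Theorem A applies. ∎

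### Proof of Theorem C

Recall that join irreducible elements of a distributive lattice are join prime.

*Necessity.* Lemma 3 gives (L). Let $\beta_i=\theta(a,t_i)$ be as in (H). Define $h_1=x_1$, $h_j=d(h_{j-1},a,x_j)$ and $h=h_n$. Then $h(a,\dots,a,x_i,a,\dots,a)=x_i$.

Let $\bar z\in\prod_j\{a,t_j\}$ with $z_i=t_i$. Then $h(\bar z)$ is congruent to $t_i$ modulo $\bigvee_{j\ne i}\beta_j$, so
$$\beta_i\le\theta(a,h(\bar z))\vee\bigvee_{j\ne i}\beta_j.$$
Since $\beta_i$ is join prime and incomparable with the other $\beta_j$, we get $\beta_i\le\theta(a,h(\bar z))$.

Thus, for $(x,y)\in\bigwedge_i\beta_i$, the map sending $a$ to $y$ and all $h(\bar z)$ with $\bar z\ne(a,\dots,a)$ to $x$ is well defined and compatible. Let $p$ interpolate it. Applying (P4) to $p\circ h$ gives $(x,y)\in[\beta_1,\dots,\beta_n]$. The reverse inclusion always holds.

*Sufficiency.* We show that each $V=V_{\Sigma,C}$ is Helly. By Lemma 7(d), the subspace lattice of $U$ is distributive. So $\dim U=1$, and $\Sigma=\{\mu\}$ by Lemma 7(e).

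Fix $a\in C$. By Lemmas 7(b) and 8(c), the set of $t$ with $1\in V(a,t)$ is $T=C\setminus(a/\mu)$. We may assume $T\ne\emptyset$. Let $\beta_i=\theta(a,t_i)$, with $t_i\in T$ and $1\le i\le n$, be the distinct minimal members of $\{\theta(a,t):t\in T\}$.

Each $\beta_i$ is join irreducible. Otherwise write $\beta_i=\psi\vee\psi'$ with $\psi,\psi'<\beta_i$, and choose $z$ with $a\mathrel\psi z\mathrel{\psi'}t_i$. Minimality gives $z\mathrel\mu a$. Then $d(a,z,t_i)$ is congruent to $t_i$ modulo $\mu$ and to $a$ modulo $\psi'$, which contradicts minimality.

By Lemma 7(b) and (d), there is $x\in D$ with $\chi x=1$ and $(o,x)\in\bigwedge_i\beta_i$. By (H) and (P4), some polynomial $G$ takes the value $x$ at $(a,\dots,a)$ and $o$ on the rest of $\prod_i\{a,t_i\}$. Define $q_i:C\to C$ by
$$q_i(t)=\begin{cases}t_i&\text{if }\beta_i\le\theta(a,t),\\ a&\text{otherwise.}\end{cases}$$
If $q_i(s)=a$ and $q_i(t)=t_i$, then $\beta_i\le\theta(a,s)\vee\theta(s,t)$ forces $\beta_i\le\theta(s,t)$. So $q_i$ is compatible.

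By Lemma 8(a), $\chi G(q_1,\dots,q_n)$ is a word of $V$. It has value $1$ at $a$ and $0$ on $T$. Hence $V$ is Helly, and Theorem A applies. ∎

## 6. The algorithm: proof of Theorem D

Subalgebras of $\mathbf A^k$ with $k\le4$ can be generated in polynomial time. So we can compute principal congruences, joins, meets and upper covers. By (P4) we can also compute binary commutators, and hence the centralizers
$$(\alpha:\beta)=\{(x,y):[\theta(x,y),\beta]\le\alpha\}.$$

**Step 1: ensure (L).** Test whether every compatible map on at most four points can be interpolated. If not, reject. Otherwise (L) holds by Lemma 3.

**Step 2: list the families.** Compute a maximal chain of congruences. For each $\mu\in\mathcal M$, the step at which the chain ceases to lie below $\mu$ transposes up to $\mu^+/\mu$. So $\gamma_\mu$ is the centralizer of a step of the chain.

For each such centralizer $\gamma$ and each $\gamma$-class $D$, choose $o\in D$. Compute the space $E$ of maps $h:D\to\mathbb F_2$ that satisfy
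$$h(o)=0,\qquad h(d(x,y,z))=h(x)+h(y)+h(z).$$
The evaluations at points of $D$ form a subspace of the dual $E^*$ with zero annihilator. Hence $|E|\le|D|$, and we can list $E$.

By Lemmas 6(a) and 7(b), every $\mu\in\mathcal M$ occurs among the relations
$$\{(s,t)\in\gamma:h\text{ vanishes on }o/\theta(s,t)\}.$$
Test each of these polynomially many relations for membership in $\mathcal M$. Group the members into families using Lemma 7(c), and compute $r$, $\chi$ and $U$ for each family.

**Step 3: represent the compatible maps.** Fix a family and a silent class $C=\{c_1,\dots,c_m\}$. The set $Q$ of compatible maps $C\to A$ may be exponentially large. We represent it by the method of Bulatov and Dalmau [BD].

For each $i\le m$ and each $(y,z)\in\bigwedge_{j<i}\theta(c_j,c_i)$, the map
$$c_1,\dots,c_{i-1}\mapsto y,\qquad c_i\mapsto z$$
is compatible. (For $i=1$, all pairs $(y,z)$ are allowed.) Extend it one point at a time to some $g_{iyz}\in Q$. If at some stage no value is possible, reject: we have found a compatible map that no polynomial interpolates.

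Define $\tau_{iyz}:Q\to Q$ by $\tau_{iyz}(q)=d(q,y,g_{iyz})$. Suppose $q,q'\in Q$ agree on $c_1,\dots,c_{i-1}$. Then $(y,z)=(q(c_i),q'(c_i))$ is one of the pairs above, and $\tau_{iyz}(q)$ agrees with $q'$ on $c_1,\dots,c_i$. So these polynomially many transformations lead from any member of $Q$ to every other member.

**Step 4: compute the code.** Let $F$ be a basic operation of arity $k\ge1$. Consider the $\mathbb F_2$-space with basis $e_{c,\bar x}$, indexed by $C\times A^k$. Its dimension is polynomial in the input size. For $\bar q\in Q^k$, put
$$e(\bar q)=\sum_{c\in C}e_{c,\bar q(c)}.$$
Applying $\tau_{iyz}$ to the $j$th component of $\bar q$ acts on $e(\bar q)$ by a linear map. This map replaces $x_j$ by $d(x_j,y,g_{iyz}(c))$ in each basis vector $e_{c,\bar x}$.

By Step 3, the span $Z$ of all $e(\bar q)$ is the least subspace that contains $e(\bar q_0)$, for one tuple $\bar q_0$ of constant maps, and is invariant under these linear maps. Compute a basis of $Z$ by applying the maps until the dimension stops growing.

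Now send $e_{c,\bar x}$ to the element of $U^C$ with value $\chi F(rx_1,\dots,rx_k)$ at $c$ and $0$ elsewhere. This linear map takes $e(\bar q)$ to the word (1). So the images of the spaces $Z$, for all $F$, together with the constants span $V_{\Sigma,C}$.

**Step 5: test the codes.** Given a basis of a code, the Helly property amounts to the solvability of $|C||U|\le|A|^2$ linear systems. Accept if all codes are Helly, and reject otherwise. Correctness follows from Theorem A. ∎

## 7. Examples: proof of Theorem E

Let $C$ and $U$ be finite $\mathbb F_2$-spaces, and let $V\le U^C$ be a code invariant under translations of $C$. Let $A$ be the disjoint union of $C$ and $U$, and let $\gamma$ be the partition $\{C,U\}$. A *box* is a product $B_1\times\dots\times B_k$ with each $B_i\in\{C,U\}$.

The operations of $\mathbf A(V)$ are all operations on $A$ that have, on each box separately, one of the forms
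$$c+\sum_{i\in I}x_i\ \in C\qquad\text{or}\qquad\sum_{j\in J}x_j+\sum_I v_I\Bigl(\sum_{i\in I}x_i\Bigr)\ \in U.$$
Here $c\in C$, $v_I\in V$, each $I$ is a set of indices with $B_i=C$, and $J$ is a set of indices with $B_j=U$. Empty index sets are allowed.

By translation invariance, these operations form a clone containing all constants. The clone contains a Mal'cev operation: take $x+y+z$ on $C^3$ and $U^3$, and on the other boxes take $z$ if $x\mathrel\gamma y$ and $x$ otherwise.

It also contains the *switch* $\operatorname{sw}(z,x,y)$, which equals $x$ for $z\in C$ and $y$ for $z\in U$. The switch shows that every congruence other than $1$ lies below $\gamma$, and that $[1,\psi]=\psi$ for every congruence $\psi$. It also glues formulas on different boxes, so the clone is generated by its ternary members. Thus the examples can be given finite signatures.

**Lemma 9.** *$\mathbf A(V)$ is complete if and only if $V$ is Helly.*

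*Proof.* Unary polynomials can be chosen independently on $C$ and on $U$, and compatible maps preserve $\gamma$. So it suffices to consider partial maps $X\to Y$ with $X,Y\in\{C,U\}$.

The polynomial maps $X\to Y$ form a code. For $C\to U$ this code is $V$. For $U\to C$ it consists of the constants. For $X=Y$ it consists of the constants and the translations. The last three codes are Helly. Now apply (P1) and Lemma 2. ∎

**Part 1.** Take $C=U=\mathbb F_2$ and $V=U^C$. The congruences form a chain $0<\kappa<\gamma<1$, where $\kappa$ identifies only the two elements of $U$. All operations are affine on boxes, so $[\gamma,\gamma]=0$. Thus $\mathcal M=\{0,\kappa\}$, and both centralizers equal $\gamma$.

The $\gamma$-classes have two elements, so the hypothesis of Corollary B holds. But $(0:\kappa)=\gamma>\kappa$, so (SC1) fails.

**Part 2.** Take $C=U=\mathbb F_2^2$ and
$$V=\{x\mapsto(\lambda_1x_1,\lambda_2x_2)+u:\lambda_1,\lambda_2\in\mathbb F_2,\ u\in U\}.$$
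This is a product of Helly codes, so $\mathbf A(V)$ is complete.

Map $U$ onto $\mathbb F_2$ by $(u_1,u_2)\mapsto u_1+u_2$, and leave $C$ unchanged. This gives a quotient whose operations are those of $\mathbf A(\bar V)$, where $\bar V$ consists of all affine maps $\mathbb F_2^2\to\mathbb F_2$. The code $\bar V$ separates points, but no linear functional equals $1$ on all three nonzero vectors. So $\bar V$ is not Helly, and the quotient is not complete.

**Part 3.** Take $C=\mathbb F_2^n$ and $U=\mathbb F_2^2$. Let $V'$ consist of all words
$$x\mapsto(\lambda x_1+b,\ g(x)),\qquad \lambda,b\in\mathbb F_2,\quad g:C\to\mathbb F_2\text{ arbitrary}.$$
Let $V$ be the proper subspace defined by $\sum_{x\in C}g(x)=\lambda$. Both are translation-invariant codes.

The code $V'$ is a product of Helly codes. The codes $V$ and $V'$ have the same restriction to each proper subset of $C$, because $g$ can be changed at an omitted point. By Lemma 2, $V$ is not Helly. So $\mathbf A(V')$ is complete and $\mathbf A(V)$ is not.

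Every operation of $\mathbf A(V)$ is an operation of $\mathbf A(V')$. Conversely, on any set of fewer than $2^n$ argument tuples, each operation of $\mathbf A(V')$ agrees with one of $\mathbf A(V)$. Hence the two algebras have the same subuniverses of $A^k$ for $k<2^n$. In particular, they have the same congruences.

By (P4), it remains to show that they have the same relations $\Delta(\beta_1,\dots,\beta_k)$ for every $k$. We use induction on $k$; for $k=1$ the relation is $\beta_1$ itself.

Suppose some $\beta_i=1$. In either algebra, the switch shows that $\Delta$ consists of all maps whose restrictions to $\varepsilon_i=0$ and to $\varepsilon_i=1$ belong to the relation $\Delta$ of the remaining congruences. The induction hypothesis applies.

Otherwise all $\beta_i\le\gamma$. Let $\Delta$ be computed in $\mathbf A(V)$. We show that it is closed under the operations of $\mathbf A(V')$. Each member of $\Delta$ is $C$-valued or $U$-valued, and the $U$-valued members are closed under addition. Also $V'=V+\mathbb F_2\pi$, where $\pi(x)=(x_1,0)$. So it suffices to show that $\pi\circ z\in\Delta$ for every $C$-valued $z\in\Delta$.

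By the form of the operations, $z(\varepsilon)=c+\sum_i\varepsilon_ih_i$ with $h_i\in C$ and $0\mathrel{\beta_i}h_i$. The map $\pi$ preserves the common congruences, so $0\mathrel{\beta_i}\pi(h_i)$ in $U$. Therefore
$$\pi(z(\varepsilon))=\pi(c)+\sum_i\varepsilon_i\pi(h_i)$$
is a sum of $U$-valued generators of $\Delta$, and so it belongs to $\Delta$. ∎
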